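\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SL}{\mathrm{SL}}

\title{Explicit Sum-of-Squares Lower Bounds from Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hopkins and Lin (FOCS 2022) that there are explicit 3-XOR instances, far from satisfiable, which $\Omega(n)$ levels of the Sum-of-Squares (SoS) hierarchy fail to refute. Earlier proofs pass through good quantum LDPC codes and rest on either robustly testable tensor codes or two-sided lossless expanders. Ours uses none of these. Its only outside input is a family of Cayley expanders of odd order, with any constant spectral gap.

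We place Reed--Solomon constraints on a left-right Cayley complex whose two degrees are very different. Because of this imbalance, the one local problem that arises can be solved by Lagrange interpolation. Soundness and completeness then follow by extending partial assignments one vertex at a time.
\end{abstract}

\section{Introduction}

Random 3-XOR instances are the standard hard examples for the Sum-of-Squares (SoS) hierarchy: they are far from satisfiable, but look satisfiable to a linear number of levels \cite{Gri01,Sch08}. Writing down such an instance deterministically took much longer, since the union bound that shows a random instance is far from satisfiable says nothing about any particular one. Dinur, Filmus, Harsha, and Tulsiani \cite{DFHT21} proposed replacing it with high dimensional expansion, and Hopkins and Lin \cite{HL22} reached a linear number of levels by strengthening the analysis of quantum Tanner codes \cite{LZ22}. In this paper we give an elementary proof of their theorem.

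\begin{theorem}[Main Result: The Hopkins--Lin Theorem]\label{thm:main}
For some constants $\mu_1,\mu_2\in(0,1)$, a deterministic polynomial time algorithm produces an infinite family of 3-XOR instances in which each instance, on $n$ variables, has the following properties:
\begin{enumerate}
\item Every assignment violates at least a $\mu_1$ fraction of the equations.
\item The SoS relaxation has value $1$ at $\mu_2 n$ levels.
\end{enumerate}
\end{theorem}

The proof needs no random local codes, no brute force search, no Ramanujan graphs, and no homology. The right-hand sides are given by a formula, so we also recover the strongly explicit form of the theorem due to Golowich and Kaufman \cite{GK24} (Remark~\ref{rem:strong}).

\subsection{Small-Set Extendability}

We first work with larger constraints over a field $\F=\F_{2^s}$. An \emph{affine CSP of arity $k$} has a set $Q$ of variables and a set $V$ of constraints. Constraint $v$ reads a set $Q(v)\subseteq Q$ of at most $k$ variables, and an assignment $f:Q\to\F$ satisfies it if $f|_{Q(v)}$ lies in a prescribed nonempty affine subspace. For $S\subseteq V$ put $Q(S)=\bigcup_{v\in S}Q(v)$, and say that $f$ \emph{satisfies $S$} if it satisfies every $v\in S$. We assume $Q(V)=Q$. The CSP is \emph{$\rho$-far} if every assignment violates more than $\rho|V|$ constraints.

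Where Hopkins and Lin use small-set boundary expansion, we ask directly that local solutions extend.

\begin{definition}[Small-Set Extendability]\label{def:ext}
An affine CSP is $\rho$-extendable if every $R\subseteq V$ with $|R|\le\rho|V|$ is contained in a set $T\subseteq V$ with $|T|\le 2|R|$ and the following property. For every assignment $f$ satisfying $T$ and every $S\subseteq V$ with $|S|\le\rho|V|$, some assignment satisfies $S$ and agrees with $f$ on $Q(T)$.
\end{definition}

This property gives an SoS lower bound by a routine argument. The substance of the paper is that an explicit CSP can have it while being far from satisfiable.

\begin{theorem}[Far, Extendable CSPs Exist]\label{thm:csp}
There are constants $s,k\in\mathbb N$ and $\rho\in(0,1)$, and an infinite family of affine CSPs of arity $k$ over $\F_{2^s}$, constructible in deterministic polynomial time, each of which is $\rho$-far and $\rho$-extendable.
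\end{theorem}

\section{Proof Overview}

There are two steps: turning a far, extendable CSP into a hard 3-XOR instance, and constructing the CSP. The formal proof, in Sections~\ref{sec:pre1}--\ref{sec:construct}, does not depend on this overview.

\subsection{From Extendability to Hardness}

We write field elements in bits and cut long parity equations into equations on three variables. This loses only a constant factor in the gap. To fool SoS it is enough that $0=1$ cannot be derived by adding equations that each have few variables \cite{Gri01,Sch08}. Extendability shows by induction that a derived equation on $j$ variables already follows from $2j$ constraints. So $0=1$ would follow from no constraints at all.

\subsection{Constructing Extendable CSPs}

The variables are the squares of a left-right Cayley complex on a group $G$ with generators $A$ and $B$. Each vertex sees an $A\times B$ matrix of squares, and requires its rows and columns to be low-degree polynomials. We prescribe the top coefficients of the rows so that summing over $G$ gives a contradiction when $|G|$ is odd.

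Call a set $S$ of vertices \emph{closed} if every vertex outside it has few edges into it. In an expander, a small set lies in a small closed set, and the latter can be assembled or dismantled one vertex at a time through closed sets. To prove extendability we grow $S$, keeping a partial solution on the squares $Q(S)$ that touch $S$. To prove the CSP is far, we take an almost satisfying assignment and erase $Q(S)$ for a closed set $S$ containing the violations. We then shrink $S$, keeping a partial solution outside $Q(S)$, until we reach an impossible exact solution.

Both arguments need to fill in a partial matrix at a vertex $v\notin S$. The set $Q(S)$ meets this matrix in some entire rows and in a small fraction of each remaining row. When $|A|=|B|$, these stray entries can meet every column, as a diagonal does. Handling such patterns is the job of robust testability in earlier work. Instead, we choose $B$ \emph{after} $A$, expanding so well that the small fraction is $1/(2|A|)$. There are only $|A|$ rows, so the stray entries fit inside half of the columns. We complete either that half or the other half, one column at a time, and interpolate along the rows.

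\section{Discussion}

\subsection{Related Work}

\paragraph{Other Proofs of the Theorem:}
Every earlier proof known to us establishes small-set (co)boundary expansion for a quantum LDPC code and then applies the reduction of \cite{DFHT21,HL22}. There are two routes. The first uses local codes whose tensor product is robust, as is the tensor product of their duals \cite{PK22,LZ22,HL22}. This route was streamlined through product expansion \cite{KP22,DHLV23,LZ23}, for which there are now further proofs and constructions \cite{CRS26,GJ26}. It needs a theorem about the local codes, followed by a local-to-global analysis. The second route is the construction of Lin and Hsieh \cite{LH22}. It needs two-sided lossless expanders with a free group action, which have since been built from Ramanujan cubical complexes \cite{HLMRZ25,AIRT26}. In our proof a single interpolation (Lemma~\ref{lem:local}) takes the place of these ingredients. The works above also produce good quantum codes, which we do not attempt here.

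\paragraph{Codes on Square Complexes:}
The complex, and the idea of putting symbols on its squares and codes on its edges, come from \cite{DELLM22,PK22}. We use the four-part version, as in \cite{LZ23}. Our CSP is an inhomogeneous form of the code of \cite{DELLM22}, with a right-hand side that is consistent locally but not globally, as in \cite{DFHT21,HL22}. Obtaining the inconsistency from a parity count goes back to Tseitin's formulas. Doing so on a square complex over a group of odd order is due to Golowich and Kaufman \cite{GK24}, who also use the expanders of \cite{LW93}. The closest precedent for our unequal degrees is \cite{LH22}, where the second lossless expander is chosen with loss small compared to the degree of the first. Our contribution is that this order of choices, combined with a vertex-by-vertex argument, makes ordinary expanders and ordinary interpolation sufficient.

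\paragraph{Closure Arguments:}
Closing a small set and extending local solutions along a peeling order is a standard method for random CSPs (see e.g.\ \cite{BGMT12,KMOW17}), and Definition~\ref{def:ext} is modeled on it. Enlarging a set of suspect positions and then decoding them as erasures appears in Viderman's decoder for expander codes \cite{Vid13}.

\subsection{Further Directions}

\paragraph{Better Constants:}
Our $\mu_1$ and $\mu_2$ are very small. In particular, we do not address the question from \cite{DFHT21,HL22} of reaching a gap of $1$ versus $\frac12+\varepsilon$.

\paragraph{Higher Dimensions:}
The good quantum locally testable codes of \cite{GJ26,BLN26} rely on product expansion in more than two directions. Could widely separated degrees replace it there too?

\section{Preliminaries I: Extendability to Hardness}\label{sec:pre1}

For a set $U$ of Boolean variables, let $\chi_U$ denote their sum over $\F_2$. A 3-XOR instance is a list of equations $\chi_{U_i}=c_i$ for $i\in[m]$, with $|U_i|=3$. For $t\ge3$, its \emph{level-$t$ SoS relaxation} (in the form used in \cite{HL22}) has a unit vector $\mathbf w_U$ for each $|U|\le t$, requires $\langle\mathbf w_U,\mathbf w_{U'}\rangle$ to depend only on the symmetric difference $U\triangle U'$, and maximizes
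\[
\frac12+\frac1{2m}\sum_{i=1}^m(-1)^{c_i}\langle\mathbf w_{U_i},\mathbf w_\emptyset\rangle .
\]
A \emph{derivation} is a sequence of equations, each taken from the instance or equal to the sum of two earlier ones. Its \emph{width} is the maximum of $|U|$ over its equations $\chi_U=c$. We recall the following well-known lemma and its proof.

\begin{lemma}[Width $\to$ SoS \cite{Gri01,Sch08}]\label{lem:width}
If $t\ge3$ and $0=1$ has no derivation of width at most $2t$, then the level-$t$ relaxation has value $1$.
\end{lemma}
\begin{proof}
Put $\sigma(U)=(-1)^c$ if $\chi_U=c$ has a derivation of width at most $2t$, and $\sigma(U)=0$ if this holds for neither value of $c$. It cannot hold for both, and $\sigma(\emptyset)=1$. On sets of size at most $t$, write $U\sim U'$ if $\sigma(U\triangle U')\ne0$. If $U\sim U'\sim U''$, then adding the two equations gives $\sigma(U\triangle U'')=\sigma(U\triangle U')\sigma(U'\triangle U'')$. So $\sim$ is an equivalence relation. Choose a representative $W$ of each class and orthonormal vectors $\mathbf e_W$, and set $\mathbf w_U=\sigma(U\triangle W)\mathbf e_W$ for $U\sim W$. Then $\langle\mathbf w_U,\mathbf w_{U'}\rangle=\sigma(U\triangle U')$, and $\sigma(U_i)=(-1)^{c_i}$ for every $i$.
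\end{proof}

\section{From Extendability to Hardness}\label{sec:hard}

\begin{theorem}[Extendable CSP $\to$ Hard 3-XOR Instance]\label{thm:hard}
For all $k,s$ there is a constant $C\ge1$ such that the following holds. Given a $\rho$-far, $\rho$-extendable affine CSP of arity $k$ over $\F_{2^s}$ with $r:=\rho|V|\ge24$, one can construct in polynomial time a 3-XOR instance, with at most $C|V|$ variables and at most $C|V|$ equations, satisfying:
\begin{enumerate}
\item Soundness: every assignment violates more than $r$ equations.
\item Completeness: the level-$\lfloor r/8\rfloor$ relaxation has value $1$.
\end{enumerate}
\end{theorem}

\paragraph{Construction:}
Fix a basis of $\F$ over $\F_2$ and replace each variable by $s$ bits. Each constraint $v$ becomes at most $ks$ parity equations $z_1+\dots+z_p=c$ in the bits of $Q(v)$. By listing one bit two extra times if necessary, we may assume $p\ge3$. For each such equation introduce new variables $u_0,\dots,u_{p-1}$, and put into the instance the equations
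\begin{equation}\label{eq:gadget}
u_{i-1}+z_i+u_i=0\quad(1\le i<p),\qquad u_{p-1}+z_p+u_0=c .
\end{equation}
Each has three distinct variables. Every constraint contributes $O_{k,s}(1)$ variables and equations.

\begin{proof}[Proof of soundness]
The equations \eqref{eq:gadget} sum to $z_1+\dots+z_p=c$. The original bits of a Boolean assignment encode some $f:Q\to\F$. This $f$ violates more than $r$ constraints, and each of them contributes a violated equation of its own.
\end{proof}

\begin{proof}[Proof of completeness]
Given $f:Q\to\F$, let $\hat f$ be the Boolean assignment consisting of the bits of $f$ and the values $u_i=z_1+\dots+z_i$ (so $u_0=0$). If $f$ satisfies $v$, then $\hat f$ satisfies every equation coming from $v$. For each Boolean variable fix a \emph{home} $v\in V$ such that its value under $\hat f$ depends only on $f|_{Q(v)}$. Say that $S\subseteq V$ \emph{forces} an equation if $\hat f$ satisfies the equation whenever $f$ satisfies $S$.

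We show by induction that every equation $\chi_U=c$ in a derivation of width at most $r/4$ is forced by a set of size at most $2|U|$. An equation of the instance is forced by one constraint. Suppose $\chi_U=c$ is the sum of two earlier equations. Each of them is forced by at most $r/2$ constraints, so $\chi_U=c$ is forced by a set $S$ with $|S|\le r$. Let $R$ be the set of homes of the variables in $U$, and take $T\supseteq R$ from Definition~\ref{def:ext}, so that $|T|\le2|U|$. Any $f$ satisfying $T$ agrees on $Q(T)$ with some $f'$ satisfying $S$. Then $\hat f$ and $\hat f'$ agree on $U$, and $\hat f'$ satisfies $\chi_U=c$. Hence $T$ forces $\chi_U=c$.

The empty set does not force $0=1$, so this equation has no derivation of width at most $r/4$. Now apply Lemma~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:csp}]
Apply Theorem~\ref{thm:hard} to the members of the family with $\rho|V|\ge24$. By \eqref{eq:gadget} there are at least as many variables as equations, so $\rho|V|<n\le C|V|$. We may take $\mu_1=\rho/C$ and $\mu_2=\rho/(16C)$.
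\end{proof}

\section{Preliminaries II: Constructing Extendable CSPs}\label{sec:pre2}

\subsection{Expander Graphs}

Let $G$ be a group of order $N$, and let $A$ be a multiset in $G$ that is invariant under inversion. Call $A$ \emph{$\lambda$-expanding} if the operator sending $\phi:G\to\mathbb R$ to $g\mapsto\frac1{|A|}\sum_{a\in A}\phi(ag)$ has norm at most $\lambda$ on functions of sum zero. In that case the multiset $A^i$ of all $|A|^i$ products of length $i$ is $\lambda^i$-expanding. Splitting indicator functions into a constant part and a part of sum zero gives the expander mixing lemma: if $X,Y\subseteq G$ have size at most $\gamma N$, then
\begin{equation}\label{eq:mix}
\#\{(g,a)\in X\times A: ag\in Y\}
\le|A|\Big(\frac{|X||Y|}{N}+\lambda\sqrt{|X||Y|}\Big)
\le|A|(\gamma+\lambda)\frac{|X|+|Y|}2 .
\end{equation}
Applying $g\mapsto g^{-1}$ gives the same bound with $ga$ in place of $ag$.

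The following classical family of expanders is the only result we use without proof. Let $G_\nu$ be the group of matrices in $\SL_3(\Z/3^\nu\Z)$ congruent to the identity modulo $3$. Its order $3^{8(\nu-1)}$ is odd.

\begin{theorem}[{\cite{Kaz67,Mar73}; see \cite[Example 3.4]{LW93}}]\label{thm:exp}
Let $\Gamma$ be the kernel of $\SL_3(\Z)\to\SL_3(\Z/3\Z)$. It is finitely generated. For any finite generating multiset $\Sigma$ of $\Gamma$ that is invariant under inversion and contains the identity, there is $\lambda<1$ such that the image of $\Sigma$ in every $G_\nu$ is $\lambda$-expanding.
\end{theorem}

We fix one such $\Sigma$, repeating the identity if necessary to make $|\Sigma|$ even.

\subsection{Left-Right Cayley Complexes}

Let $A$ and $B$ be multisets in $G$. Repeated elements count as distinct labels, and parallel edges are kept distinct. The complex has vertex set $V=G\times\{0,1\}^2$, and the following edges and squares:
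\begin{itemize}
\item For $g\in G$, $a\in A$ and $j\in\{0,1\}$, an \emph{$A$-edge} of label $a$ and \emph{type} $j$ joins $(g,0,j)$ to $(ag,1,j)$.
\item For $g\in G$, $b\in B$ and $i\in\{0,1\}$, a \emph{$B$-edge} of label $b$ joins $(g,i,0)$ to $(gb,i,1)$.
\item The set of \emph{squares} is $Q=G\times A\times B$. The square $(g,a,b)$ has four distinct corners, in cyclic order
\[
(g,0,0),\quad(ag,1,0),\quad(agb,1,1),\quad(gb,0,1),
\]
and its sides are the edges of labels $a,b,a,b$ joining consecutive corners.
\end{itemize}
Each vertex $v$ has exactly one edge of each label, and is a corner of exactly one square for each pair of labels $(a,b)$. We view the set $Q(v)$ of these squares as an $A\times B$ matrix.

The \emph{line} of an edge is the set of squares having that edge as a side, and the \emph{endpoints} of the line are those of the edge. The line of an $A$-edge of label $a$ is indexed by $B$, and is row $a$ of the matrix at both of its endpoints. We call it a \emph{row}. Likewise the line of a $B$-edge of label $b$ is indexed by $A$, and is \emph{column} $b$ at both of its endpoints. All rows at the vertex $(g,i,j)$ have the same type $j$.

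\section{Constructing Extendable CSPs}\label{sec:construct}

This section proves Theorem~\ref{thm:csp}.

\paragraph{Construction:}
Let $G=G_\nu$ and $N=|G|$. Choose the following in order, with exponents and field independent of $\nu$:
\begin{enumerate}
\item a positive power $A$ of $\Sigma$ that is $\frac1{32}$-expanding;
\item the constant $\gamma=\frac1{32|A|}$, and a positive power $B$ of $\Sigma$ that is $\gamma$-expanding;
\item a field $\F=\F_{2^s}$ with distinct elements $(x_a)_{a\in A}$ and distinct elements $(y_b)_{b\in B}$.
\end{enumerate}
Both $|A|$ and $|B|$ are even. The variables of the CSP are the squares $Q$. A word over $\F$ on a line is \emph{valid} if it has the form
\begin{align*}
a&\mapsto P(x_a), && \deg P<|A|/2, &&\text{on a column,}\\
b&\mapsto j\,y_b^{|B|/2}+P(y_b), && \deg P<|B|/2, &&\text{on a row of type }j,
\end{align*}
where $P$ is a polynomial over $\F$. By Lagrange interpolation,
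\begin{equation}\label{eq:half}
\text{any values on exactly half of a line extend to a unique valid word.}
\end{equation}
There is one constraint for each vertex $v\in V$: all rows and columns of $Q(v)$ must be valid. This is an affine condition of arity $k=|A||B|$, and at $v=(g,i,j)$ it is met by the matrix $(a,b)\mapsto j\,y_b^{|B|/2}$. The CSP can be written down in time polynomial in $N$. We will show that it is $\rho$-far and $\rho$-extendable for $\rho=\gamma/24$. Since $|V|=4N$, this means $\rho|V|=\gamma N/6$.

\begin{observation}[No Exact Solution]\label{obs:unsat}
No assignment is valid on every line.
\end{observation}
\begin{proof}
Suppose $f$ is, fix $a\in A$, and consider the word $b\mapsto\sum_{g\in G}f(g,a,b)$. For either $j$, the $N$ rows of label $a$ and type $j$ partition $G\times\{a\}\times B$, so this word is the sum of the words on those rows. Taking $j=0$, it is given by a polynomial in $y_b$ of degree less than $|B|/2$. Taking $j=1$, it is given by one of degree exactly $|B|/2$, because $N$ is odd. Two such polynomials cannot agree at $|B|$ points.
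\end{proof}

\subsection{Closed Sets}

Give each $A$-edge weight $8/|A|$ and each $B$-edge weight $8|A|/|B|$. Let $\wt(S)$ be the total weight of the edges inside $S\subseteq V$, and $\wt(v,S)$ that of the edges from $v$ to $S$. If $|S|\le\gamma N$, then applying \eqref{eq:mix} to the $A$-edges for each $j$ and to the $B$-edges for each $i$ gives
\begin{equation}\label{eq:sparse}
\wt(S)\le4\Big(\gamma+\frac1{32}\Big)|S|+4|A|\cdot2\gamma\,|S|\le\frac{|S|}2 .
\end{equation}
This is our only use of expansion. Call $S$ \emph{$\theta$-closed} if $\wt(v,S)\le\theta$ for every $v\notin S$.

\begin{lemma}[Closing and Peeling]\label{lem:closed}\leavevmode
\begin{enumerate}
\item Every $R\subseteq V$ with $|R|\le\gamma N/2$ lies in a $1$-closed set of size at most $2|R|$.
\item If $T\subseteq S$ are $1$-closed and $|S|\le\gamma N$, there is a chain $T=S_0\subset S_1\subset\dots\subset S_p=S$ of $2$-closed sets, each with one more vertex than the last.
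\end{enumerate}
\end{lemma}
\begin{proof}
(1) The empty set is $1$-closed, so let $R\ne\emptyset$. Starting from $R$, repeatedly add an outside vertex that sends weight more than $1$ to the current set. After $|R|$ additions we would have $2|R|\le\gamma N$ vertices spanning weight more than $|R|$, contrary to \eqref{eq:sparse}. So the process stops sooner, at a $1$-closed set.

(2) We work downward from $S$. Let $S'$ be $2$-closed with $T\subsetneq S'\subseteq S$. By \eqref{eq:sparse} and averaging, some $v\in S'\setminus T$ has $\wt(v,S'\setminus T)\le1$. Also $\wt(v,T)\le1$. Hence $S'\setminus\{v\}$ is again $2$-closed.
\end{proof}

Recall that $Q(S)$ is the set of squares with a corner in $S$. A line with an endpoint in $S$ lies entirely in $Q(S)$. When $S$ is closed, the other lines meet $Q(S)$ in few squares.

\begin{observation}\label{obs:lines}
Let $S$ be $2$-closed, and consider a line with both endpoints outside $S$. At most half of its squares lie in $Q(S)$. If it is a row, at most $|B|/(2|A|)$ of them do.
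\end{observation}
\begin{proof}
Each endpoint has at most $|A|/4$ $A$-edges and at most $|B|/(4|A|)$ $B$-edges into $S$. Square $b$ of a row lies in $Q(S)$ only if the edge of label $b$ at one of the two endpoints leads into $S$. This happens for at most $|B|/(2|A|)$ labels $b$. In the same way, a column has at most $|A|/2$ squares in $Q(S)$.
\end{proof}

\subsection{Local Interpolation}

Call a partial assignment \emph{completable} if, on each line separately, its values extend to a valid word. The next lemma is where the unequal degrees are used.

\begin{lemma}[Interpolation at a Vertex]\label{lem:local}
Let $S$ be $2$-closed and $v\notin S$. Let $f$ be a completable partial assignment whose domain is either $Q(S)$ or $Q\setminus Q(S)$. Then there is a matrix $f_v:Q(v)\to\F$ that satisfies constraint $v$ and agrees with $f$ wherever both are defined.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:lines}, each of the $|A|$ rows at $v$ either lies entirely in $Q(S)$ or meets it in at most $|B|/(2|A|)$ squares. So there is a set $J\subseteq B$ of exactly $|B|/2$ columns such that rows of the second kind meet $Q(S)$ only within $J$. Put $K=J$ if the domain of $f$ is $Q(S)$, and $K=B\setminus J$ otherwise. In both cases $|K|=|B|/2$, and
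\[
\text{in each row at $v$, the set of assigned positions contains $K$ or is contained in $K$.}
\]

Define $f_v$ on each column in $K$ to be a valid word extending $f$. Then extend each row from $K$ to a valid word by \eqref{eq:half}. Explicitly, if the rows at $v$ have type $j$, then
\[
f_v(a,b)=j\prod_{c\in K}(y_b-y_c)+\sum_{c\in K}f_v(a,c)\prod_{c'\in K\setminus\{c\}}\frac{y_b-y_{c'}}{y_c-y_{c'}} .
\]
Every column is thus a constant word plus a linear combination of the columns in $K$, and so is valid. Hence $f_v$ satisfies $v$.

On a row whose assigned positions lie in $K$, the matrix $f_v$ agrees with $f$ by construction. On a row whose assigned positions contain $K$, take a valid word extending $f$. It agrees with $f_v$ on $K$, and therefore on the whole row by \eqref{eq:half}.
\end{proof}

\subsection{Extendability and Distance from Satisfiability}

We now apply Lemma~\ref{lem:local} once with each of its two domains.

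\begin{proof}[Proof that the CSP is $\rho$-extendable]
Given $R$ with $|R|\le\gamma N/6$, use Lemma~\ref{lem:closed} to find a $1$-closed $T\supseteq R$ with $|T|\le2|R|$. Let $f$ satisfy $T$, and let $|S|\le\gamma N/6$. Since $|S\cup T|\le\gamma N/2$, the two parts of Lemma~\ref{lem:closed} give a chain $T=S_0\subset\dots\subset S_p$ of $2$-closed sets, growing by one vertex at a time, with $S\subseteq S_p$.

Suppose the current assignment satisfies $S_i$, and write $S_{i+1}=S_i\cup\{v\}$. Its restriction to $Q(S_i)$ is completable. Indeed, lines with an endpoint in $S_i$ are valid, and all other lines are at most half assigned by Observation~\ref{obs:lines}, so \eqref{eq:half} applies. Overwrite the values on $Q(v)$ with the matrix given by Lemma~\ref{lem:local}. Nothing changes on $Q(S_i)$, so the new assignment satisfies $S_{i+1}$. After $p$ steps we have an assignment that satisfies $S$ and agrees with $f$ on $Q(T)$.
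\end{proof}

\begin{proof}[Proof that the CSP is $\rho$-far]
Suppose some assignment violates at most $\gamma N/6$ constraints. By Lemma~\ref{lem:closed} there is a chain $\emptyset=S_0\subset\dots\subset S_p$ of $2$-closed sets, growing by one vertex at a time, such that $S_p$ contains all of them. We show by downward induction on $i$ that there is a completable partial assignment with domain $Q\setminus Q(S_i)$. For $i=0$ this contradicts Observation~\ref{obs:unsat}.

For $i=p$, restrict the given assignment. An invalid line has its endpoints in $S_p$ and is erased entirely, so the restriction is completable.

Now let $i\ge1$ and let $f$ be completable on $Q\setminus Q(S_i)$. Take the matrix $f_u$ of Lemma~\ref{lem:local} at every vertex $u\notin S_i$. If a line has both endpoints $u,u'$ outside $S_i$, then $f$ is defined on at least half of it by Observation~\ref{obs:lines}. Both $f_u$ and $f_{u'}$ are valid on this line and extend $f$, so they coincide on it by \eqref{eq:half}.

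A square $q\notin Q(S_{i-1})$ has at most one corner in $S_i$. Its corners $u\notin S_i$ are therefore connected to each other along sides of $q$ that avoid $S_i$, and so they all give the same value $f_u(q)$. Call this value $f'(q)$. A line that meets the domain $Q\setminus Q(S_{i-1})$ of $f'$ has both endpoints outside $S_{i-1}$, and hence has an endpoint $u\notin S_i$. On that line, $f_u$ is a valid word extending $f'$. So $f'$ is completable, which finishes the induction.
\end{proof}

This proves Theorem~\ref{thm:csp}, and with it Theorem~\ref{thm:main}.

\begin{remark}[Strong Explicitness]\label{rem:strong}
An element of $G_\nu$ is indexed by eight of its entries, which are arbitrary subject to their residues modulo $3$; the determinant fixes the bottom-right entry. The squares at a vertex are found by $O(1)$ matrix products modulo $3^\nu$, and the equations at $(g,i,j)$ follow a fixed template depending only on $j$. Thus any one equation of the 3-XOR instance can be computed from its index in time $\mathrm{polylog}(n)$.
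\end{remark}

\end{document}
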